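\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{\textsc{Theorem}}[section]
\newtheorem{lem}[teo]{\textsc{Lemma}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ch}{\operatorname{Ch}}

\title{\textbf{A short proof of the\\ generalized TKNN-equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of De Nittis and Landi for the Chern
number of the bundle that a Weyl representation assigns to a projection in
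the rational noncommutative torus. In a suitable frame, the curvature of
this bundle is the image of one explicit element of the torus algebra, and
the formula follows by taking the trace. No dual bundle, pullback or
$K$-theory is used, and a coprimality assumption of the original proof is
removed.
\end{abstract}

\tableofcontents
\parskip 1ex

\section{Introduction: TKNN-equations and curvature}\label{se:intro}

An electron in a periodic potential and a uniform magnetic field has one
effective model for strong fields and another for weak fields. Both
represent the element $h_\theta=u+u^*+v+v^*$ of the noncommutative torus
algebra $\A_\theta$. For a given $\theta$ they have the same spectral gaps,
but they assign different Hall conductances to them. Thouless, Kohmoto,
Nightingale and den Nijs \cite{TKNN} found that, for $\theta=M/N$, the two
conductances $t_g$ and $s_g$ of a gap $g$ satisfy
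\begin{equation}\label{eq:tknn}
N\,t_g+M\,s_g=d_g ,
\end{equation}
where $d_g$ counts the bands below the gap. This relation has since been
explained by magnetic translation symmetry \cite{DAZ}, by a thermodynamic
duality (cf.\ \cite{Av}) and by a duality of vector bundles \cite{DN}.

De Nittis and Landi \cite{DL} extended \eqref{eq:tknn} to all projections
of $\A_\theta$ and to the \emph{$(q,r)$-Weyl representations} on
$L^2(\R)\otimes\C^q$. Bloch--Floquet theory turns such a representation
into an action on a vector bundle $E_{N,q}\to\T^2$, in which a projection
$p$ cuts out a subbundle $L_{q,r}(p)$. Their theorem expresses the Chern
number of this subbundle through the trace $\tau$ and the Connes--Chern
character $\Ch$ of $\A_\theta$.

\begin{teo}[{\cite[Thm.~1.1]{DL}}]\label{teo:main}
Let $\theta=M/N$ and $r/q$ be distinct fractions in lowest terms, with
$N,q\geq1$. For every projection $p\in\A_\theta$, the first Chern number of
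$L_{q,r}(p)$ is
\begin{equation}\label{eq:main}
C_{q,r}(p)=q\left[\tau(p)+\left(\frac MN-\frac rq\right)\Ch(p)\right].
\end{equation}
\end{teo}

Let $p_g$ be the spectral projection of $h_\theta$ below the gap $g$. With
$t_g=C_{q,r}(p_g)$, $s_g=-\Ch(p_g)$ and $d_g=N\tau(p_g)$, formula
\eqref{eq:main} becomes the \emph{generalized TKNN-equation}
\begin{equation}\label{eq:gtknn}
N\,t_g+(qM-rN)\,s_g=q\,d_g .
\end{equation}
The condition $\theta\neq r/q$ is implicit in \cite{DL}, since one divides
by $\theta-r/q$ to define the bundle. That paper also assumes $|r|<q$ and
$\gcd(N,q)=1$ (see \cite[Rem.~3.1]{DL} for the latter), and we need neither.
In particular, for the Dirac-like Hamiltonian given by $(q,r)=(2,1)$, even
denominators $N$ are covered as well.

The only earlier proof for general $(q,r)$ that we know of is the one in
\cite{DL}, which is summarized in \cite{DL2}. It builds a frame of $E_{N,q}$
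from wandering vectors and finds the matrix of $v$ by means of two
B\'ezout identities. It then compares a pullback of $L_{q,r}(p)$ with a
pullback of a reference bundle, twisted by a determinant line whose degree
is computed separately with four charts. A third pullback and a change of
gauge relate the reference bundle to $\Ch(p)$. One could also approach
\eqref{eq:main} through the classification of projective
$\A_\theta$-modules and the computation of their tensor products
\cite{Ri,PS}, but these are much heavier tools.

We replace these steps by a choice of frame. Each fiber of $E_{N,q}$
consists of Dirac combs carried by a \emph{single orbit} of the translation
that represents $v$. We number the teeth of a comb along this orbit and
spread the Bloch phase evenly over them. Both generators and both gluing
maps then take the form (scalar function)$\,\times\,$(constant matrix). For
the generators, this means that derivatives on $\T^2$ become the
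derivations $\partial_1,\partial_2$ of $\A_\theta$. For the gluing maps, it
means that there is a connection with a scalar connection form. The induced
curvature $K$ of $L_{q,r}(p)$ satisfies
\begin{equation}\label{eq:key}
\frac{\ii}{2\pi}\,K(k)=\frac qN\;\pi_k\!\left(p+\frac{\theta-r/q}{2\pi\ii}\;
p\,[\partial_1p,\partial_2p]\right),
\end{equation}
where $\pi_k$ is the representation on the fiber over $k$. The integral of
the trace of \eqref{eq:key} is \eqref{eq:main}.

The ingredients are classical, and our contribution is this short route
through them. Frames of Dirac combs go back to Zak \cite{Zak} and are used
for Chern numbers in \cite{Fa,DL}. Gluing by clock and shift matrices with
a scalar gauge field is familiar from the twisted boundary conditions of
't~Hooft \cite{tH}. Our connection is the constant curvature connection of
Connes \cite{Co,CR} in Bloch--Floquet variables; see \cite{DFF} for the
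analogous description of line bundles. A connection with the same curvature
occurs in \cite[App.~A]{DL}, where it is applied to $E_{N,q}$ only. The
passage to a subbundle is the Gauss equation, whose trace is used in a
similar way for Landau subbands in \cite[App.~B]{Ke}.

In Sect.~\ref{se:main} we give the definitions and state the properties of
the frame. They are proved in Sect.~\ref{se:frame}, and
Theorem~\ref{teo:main} is deduced in Sect.~\ref{se:curv}.
App.~\ref{se:app}, which the proof does not use, relates the bundle to the
Hilbert space of the Weyl representation.

\section{Main results: a frame for the Weyl representations}\label{se:main}

We write $\ee(t):=\exp(2\pi\ii t)$ and $\T^2:=\R^2/\Z^2$. The integers
$M,N,q,r$ are as in Theorem~\ref{teo:main}, and
\[
\epsilon:=\theta-\frac rq\neq0,\qquad
M_0:=qN\epsilon=qM-rN\in\Z\setminus\{0\}.
\]

\subsection{The algebra, the trace and the Chern numbers}\label{se:alg}

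The algebra $\A_\theta$ is the universal $C^*$-algebra of two unitaries
with $uv=\ee(\theta)\,vu$. Its smooth subalgebra $\A^\infty_\theta$
consists of the series $\sum a_{n,m}u^nv^m$ with rapidly decreasing
coefficients. The tracial state $\tau$ on $\A_\theta$ and the derivations
$\partial_1,\partial_2$ of $\A_\theta^\infty$ are given by
\begin{gather*}
\tau(u^nv^m)=\delta_{n,0}\,\delta_{m,0},\\
\partial_1(u^nv^m)=2\pi\ii\,n\,u^nv^m,\qquad
\partial_2(u^nv^m)=2\pi\ii\,m\,u^nv^m .
\end{gather*}
For a smooth projection one sets \cite{Co}
\begin{equation}\label{eq:ch}
\Ch(p):=\frac1{2\pi\ii}\,\tau\big(p\,[\partial_1p,\partial_2p]\big).
\end{equation}
The subalgebra $\A^\infty_\theta$ is dense and closed under holomorphic
functional calculus \cite[Ch.~12]{GVF}. So for any projection
$p\in\A_\theta$ there is a smooth projection $p'$ with $\|p-p'\|<1$, and one
puts $\Ch(p):=\Ch(p')$. Our proof will also show that the choice of $p'$
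does not matter.

From geometry we use only the Chern--Weil formula. If $\nabla_1,\nabla_2$
are the components along $k_1,k_2$ of any connection on a smooth complex
vector bundle $L\to\T^2$, then, with the sign convention of \cite{DL},
\begin{equation}\label{eq:cw}
C_1(L)=\frac{\ii}{2\pi}\int_{[0,1]^2}\Tr\,[\nabla_1,\nabla_2]\;
\dd k_1\,\dd k_2 .
\end{equation}

\subsection{Weyl representations and their bundles}\label{se:weyl}

Let $X:=\R\times\Z/q\Z$. The $(q,r)$-Weyl representation on $L^2(X)$ sends
$u$ and $v$ to
\begin{equation}\label{eq:weyl}
(U\psi)(x,\ell)=\ee\Big(x+\frac\ell q\Big)\psi(x,\ell),\qquad
(V\psi)(x,\ell)=\psi(x-\epsilon,\ell-r).
\end{equation}
These operators also act on the space $\mathcal D'(X)$ of distributions.
For the Dirac mass at $y\in X$ one has $V\delta_y=\delta_{y+(\epsilon,r)}$.

Fix an integer $\alpha$ with $\alpha r\equiv-1 \pmod q$, and let $W$ be the
operator of multiplication by
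\[
w(x,\ell):=\ee\Big(\frac{x}{q\epsilon}+\frac{\alpha\ell}{q}\Big).
\]
The operators $W$ and $V^N$ commute with $U$ and $V$. They are the two
symmetries used in \cite{DL}, where $V^N$ appears as the translation by
$(M_0/q,-M_0)=N(\epsilon,r)\in X$. Their joint eigenspaces
\begin{equation}\label{eq:fiber}
\HH(k):=\big\{\mu\in\mathcal D'(X)\ :\ V^N\mu=\ee(k_1)\mu,\ \
W\mu=\ee(k_2)\mu\big\}
\end{equation}
depend only on the class of $k=(k_1,k_2)$ in $\T^2$.

For $\gcd(N,q)=1$, the bundle $E_{N,q}$ of \cite{DL,DL2} is defined by
taking the combs
\begin{equation}\label{eq:zeta}
\zeta^j(k):=|q\epsilon|^{1/2}\sum_{m\in\Z}\ee(-mk_1)\,V^{mN}
\delta_{(q\epsilon(k_2+j),\,0)},\qquad 0\leq j<N,
\end{equation}
as a smooth orthonormal frame over $\R^2$. The action of $U$ and $V$ on
each fiber extends to $\A_\theta$ by universality, and $L_{q,r}(p)$ is the
fiberwise range of $p$.

\subsection{The bundle representation in the orbit frame}\label{se:bundle}

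We identify $\C^N$ with the space of $N$-periodic sequences
$(\xi_n)_{n\in\Z}$, and write $b_j$ for the indicator of $j+N\Z$. The clock
and shift matrices
\[
(D\xi)_n:=\ee(n/N)\,\xi_n,\qquad (S\xi)_n:=\xi_{n-1}
\]
satisfy $DS=\ee(1/N)SD$. Hence, for each $k\in\R^2$, there is a
$*$-representation $\pi_k$ of $\A_\theta$ on $\C^N$ with
\begin{equation}\label{eq:pi}
\pi_k(u)=\ee(q\epsilon k_2)\,D^M,\qquad \pi_k(v)=\ee(k_1/N)\,S .
\end{equation}
For every $a\in\A_\theta$ the map $k\mapsto\pi_k(a)$ is continuous, because
polynomials in $u^{\pm1},v^{\pm1}$ are dense and $\|\pi_k\|\leq1$.

\begin{teo}[orbit frame]\label{teo:frame}
There are linear isomorphisms $J_k:\C^N\to\HH(k)$, $k\in\R^2$, such that
\begin{align}
&UJ_k=J_k\,\pi_k(u),\qquad VJ_k=J_k\,\pi_k(v),\label{eq:J1}\\
&J_{k+(1,0)}=J_k\,D^{-1},\qquad
J_{k+(0,1)}=\ee(qk_1/N)\,J_k\,S^{q},\label{eq:J2}\\
&\zeta^j(k)=\ee(qjk_1/N)\,J_k\,b_{qj}.\label{eq:J3}
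\end{align}
\end{teo}

By \eqref{eq:J2}, the frame $J_k$ makes the spaces $\HH(k)$ into a smooth
Hermitian bundle of rank $N$ over $\T^2$. If $\gcd(N,q)=1$, then
$j\mapsto qj$ permutes $\Z/N\Z$, and \eqref{eq:J3} says that the two frames
differ by a permutation and smooth phases. So this bundle \emph{is}
$E_{N,q}$, with the same action of $U$ and $V$. If $\gcd(N,q)>1$, the combs
\eqref{eq:zeta} are linearly dependent, and we use the frame $J_k$ to
define $E_{N,q}$ and $L_{q,r}(p)$.

In both cases, the sections of $E_{N,q}$ are the maps $k\mapsto J_kF(k)$,
where $F:\R^2\to\C^N$ satisfies
\begin{equation}\label{eq:sections}
\begin{aligned}
F(k_1+1,k_2)&=D\,F(k),\\
F(k_1,k_2+1)&=\ee(-qk_1/N)\,S^{-q}F(k).
\end{aligned}
\end{equation}
By \eqref{eq:J1}, an element $a\in\A_\theta$ acts on them by
$F(k)\mapsto\pi_k(a)F(k)$. The sections of $L_{q,r}(p)$ are those with
$\pi_k(p)F(k)=F(k)$.

\subsection{Further comments}\label{se:comments}

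The following by-products are not used in the proofs.

\noindent{\bf Integrality.}
By \eqref{eq:trace} below, $N\tau(p)$ is the rank of $L_{q,r}(p)$. By
\eqref{eq:main}, $\Ch(p)=C_{1,n}(p)-C_{1,n+1}(p)$ for any integer
$n>\theta$. Thus all terms of \eqref{eq:gtknn} are integers, with no appeal
to an index theorem. The case $p=1$ of \eqref{eq:main} gives
$C_1(E_{N,q})=q$.

\noindent{\bf The geometric duality.}
The duality of \cite[Thm.~2.5]{DL} can be read off from
\eqref{eq:sections}. Let $L_{\rm ref}(p)$ be the range of
$\pi_{(k_1,\,Nk_2/M_0)}(p)$ in the bundle with gluing maps $(D,1)$, and put
$\varphi_n(k):=(k_1,nk_2)$. Both $\varphi_N^*L_{q,r}(p)$ and
$\varphi_{M_0}^*L_{\rm ref}(p)$ are ranges of $\pi_{(k_1,Nk_2)}(p)$. Since
$S^N=1$, their gluing maps are $(D,\ee(-qk_1))$ and $(D,1)$ respectively.
Those of $\det E_{N,q}$ are $(\pm1,\pm\ee(-qk_1))$, and the signs can be
removed by multiplying sections by $\ee(k_1/2)$ or $\ee(k_2/2)$ as needed.
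Therefore
\[
\varphi_N^*L_{q,r}(p)\simeq
\varphi_{M_0}^*L_{\rm ref}(p)\otimes\det E_{N,q}.
\]

\section{Dirac combs and bundle representation}\label{se:frame}

\begin{proof}[\bf Proof of Theorem \ref{teo:frame}]
For $t\in\R$ and $n\in\Z$, consider the point
\[
y_n(t):=(q\epsilon t,0)+n\,(\epsilon,r)\in X .
\]
Every point of $X$ has this form, since $r$ is invertible modulo $q$.
Moreover
\begin{equation}\label{eq:orbit}
y_n(t+1)=y_{n+q}(t),\qquad w\big(y_n(t)\big)=\ee(t),
\end{equation}
the second identity because $q$ divides $1+\alpha r$. So the zeros of
$w-\ee(k_2)$ are exactly the points $y_n(k_2)$, $n\in\Z$. These points are
distinct and the zeros are simple. Hence the solutions of
$W\mu=\ee(k_2)\mu$ are the combs $\mu=\sum_nc_n\,\delta_{y_n(k_2)}$.

Since $\epsilon+r/q=M/N$, the definition \eqref{eq:weyl} gives
\begin{equation}\label{eq:teeth}
U\delta_{y_n(t)}=\ee(q\epsilon t)\,\ee(nM/N)\,\delta_{y_n(t)},\qquad
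V\delta_{y_n(t)}=\delta_{y_{n+1}(t)} .
\end{equation}
The condition $V^N\mu=\ee(k_1)\mu$ thus reads $c_{n-N}=\ee(k_1)c_n$, which
means that $\xi_n:=\ee(nk_1/N)\,c_n$ is $N$-periodic. Therefore
\begin{equation}\label{eq:J}
J_k\,\xi:=|q\epsilon|^{1/2}\sum_{n\in\Z}\ee(-nk_1/N)\,\xi_n\,
\delta_{y_n(k_2)}
\end{equation}
is an isomorphism from $\C^N$ onto $\HH(k)$.

Applying \eqref{eq:teeth} to each term of \eqref{eq:J} gives \eqref{eq:J1}.
Replacing $k_1$ by $k_1+1$ multiplies $\xi_n$ by $\ee(-n/N)$. Replacing
$k_2$ by $k_2+1$ moves each tooth $q$ steps forward, by \eqref{eq:orbit},
so that $J_{k+(0,1)}=V^qJ_k=J_k\,\pi_k(v)^q$. This proves \eqref{eq:J2}.
Finally, the $m$-th tooth of \eqref{eq:zeta} lies at $y_{qj+mN}(k_2)$, and
comparing coefficients with \eqref{eq:J} gives \eqref{eq:J3}.
\end{proof}

\section{Curvature and TKNN-equations}\label{se:curv}

\subsection{The derivations and the trace in the orbit frame}

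Identities of the following kind are standard for clock and shift
representations (cf.\ \cite[Ch.~1]{Bo} and \cite[Sect.~4.2]{DL}). In the
orbit frame they hold on $E_{N,q}$ itself.

\begin{lem}\label{lem:dict}
For $a\in\A^\infty_\theta$ the map $k\mapsto\pi_k(a)$ is smooth, and
\begin{equation}\label{eq:der}
\partial_{k_1}\pi_k(a)=\frac1N\,\pi_k(\partial_2a),\qquad
\partial_{k_2}\pi_k(a)=q\epsilon\;\pi_k(\partial_1a).
\end{equation}
For all $a\in\A_\theta$,
\begin{equation}\label{eq:trace}
\int_{[0,1]^2}\Tr\pi_k(a)\;\dd k_1\,\dd k_2=N\,\tau(a).
\end{equation}
\end{lem}

\begin{proof}[\bf Proof]
By termwise differentiation for \eqref{eq:der}, and by norm continuity for
\eqref{eq:trace}, it suffices to take $a=u^nv^m$. Then
\[
\pi_k(a)=\ee\Big(\frac{mk_1+nM_0k_2}{N}\Big)\,D^{Mn}S^m ,
\]
which gives \eqref{eq:der}. The matrix $D^{Mn}S^m$ has zero diagonal unless
$N\mid m$. In that case its trace is $\sum_{j=0}^{N-1}\ee(Mnj/N)$, which
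vanishes unless $N\mid n$, since $\gcd(M,N)=1$. For $(n,m)=(Nn',Nm')$ we
have $\Tr\pi_k(a)=N\,\ee(m'k_1+n'M_0k_2)$. As $M_0$ is a nonzero integer,
the integral of this function is $N\delta_{n',0}\,\delta_{m',0}$.
\end{proof}

\subsection{The curvature of the subbundle}

\begin{proof}[\bf Proof of Theorem \ref{teo:main}]
Consider the operators
\begin{equation}\label{eq:conn}
\nabla_1:=\partial_{k_1}+\frac{2\pi\ii\,q}{N}\,k_2,\qquad
\nabla_2:=\partial_{k_2},\qquad\text{so that}\quad
[\nabla_1,\nabla_2]=-\frac{2\pi\ii\,q}{N}.
\end{equation}
They preserve the conditions \eqref{eq:sections}. Indeed, the only
nonconstant factor there is $\ee(-qk_1/N)$, and its $k_1$-derivative is
cancelled by the shift $k_2\mapsto k_2+1$ in $\nabla_1$. So they define a
connection on $E_{N,q}$.

Let $p$ be smooth, and write $P:=\pi_k(p)$ and $P_j:=\partial_{k_j}P$. Then
$P\nabla_1,P\nabla_2$ define a connection on $L_{q,r}(p)$. The connection
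form in \eqref{eq:conn} is scalar, so $[\nabla_j,P]=P_j$. Also $PP_jP=0$,
by differentiating $P^2=P$. For a smooth section $F=PF$ it follows that
\[
P\nabla_1P\nabla_2F=P\nabla_1\nabla_2F+PP_1\nabla_2(PF)
=P\nabla_1\nabla_2F+PP_1P_2F .
\]
Subtract the same identity with the indices exchanged, and use
\eqref{eq:conn} and \eqref{eq:der}. The curvature
$K:=[P\nabla_1,P\nabla_2]$ is
\[
K=-\frac{2\pi\ii\,q}{N}\,P+P\,[P_1,P_2]
=-\frac{2\pi\ii\,q}{N}\;\pi_k\Big(p+\frac{\epsilon}{2\pi\ii}\;
p\,[\partial_1p,\partial_2p]\Big),
\]
which is \eqref{eq:key}. This matrix maps $\C^N$ into the range of $P$, so
its trace on the fiber of $L_{q,r}(p)$ equals its trace on $\C^N$. By
\eqref{eq:cw}, \eqref{eq:trace} and \eqref{eq:ch},
\[
C_{q,r}(p)=q\;\tau\Big(p+\frac{\epsilon}{2\pi\ii}\;
p\,[\partial_1p,\partial_2p]\Big)=q\,\big[\tau(p)+\epsilon\Ch(p)\big].
\]

For an arbitrary projection $p$, take a smooth projection $p'$ with
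$\|p-p'\|<1$. Each of $\pi_k(p)$ and $\pi_k(p')$ is injective on the range
of the other, so $p'$ maps $L_{q,r}(p)$ isomorphically onto $L_{q,r}(p')$.
The two bundles therefore have the same Chern number and the same rank, and
$\tau(p)=\tau(p')$ by \eqref{eq:trace}. Since $\epsilon\neq0$, the formula
for $p'$ shows that $\Ch(p')$ depends only on $p$, and it gives
\eqref{eq:main} for $p$.
\end{proof}

\appendix

\section{The Bloch--Floquet transform}\label{se:app}

The orbit frame also yields the unitary equivalence of
\cite[Thm.~2.3]{DL}. For $\psi\in C_c^\infty(X)$ put
\[
(\FF\psi)(k)_j:=|q\epsilon|^{1/2}\sum_{n\in j+N\Z}\ee(nk_1/N)\,
\psi\big(y_n(k_2)\big).
\]
Thus $(\FF\psi)(k)=J_k^*\psi$, where the adjoint refers to the sesquilinear
pairing of distributions with test functions. Taking adjoints in
\eqref{eq:J1} and \eqref{eq:J2} shows that $\FF$ carries $U,V$ to
$\pi_k(u),\pi_k(v)$ and that $\FF\psi$ satisfies \eqref{eq:sections}.

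By \eqref{eq:orbit}, the map $(t,n)\mapsto y_n(t)$ is a bijection from
$[0,1)\times\Z$ onto $X$, and it scales the measure by $|q\epsilon|$. For
each $j$, the functions $\ee(nk_1/N)$ with $n\in j+N\Z$ form an orthonormal
basis of $L^2([0,1))$. Hence $\FF$ extends to a unitary map
\[
L^2(X)\longrightarrow L^2\big([0,1)^2;\C^N\big)=L^2(E_{N,q})
\]
that intertwines the Weyl representation with the bundle representation.
Termwise differentiation gives
\[
\nabla_1\FF\psi=\frac{2\pi\ii}{N\epsilon}\,\FF(x\psi),\qquad
\nabla_2\FF\psi=q\epsilon\;\FF(\partial_x\psi).
\]
Up to the order and normalization of the two directions, \eqref{eq:conn} is
therefore the connection of \cite{Co,CR}.

In \cite{DL} the combs \eqref{eq:zeta} first arise as the sums
\[
\sum_{m_1,m_2\in\Z}\ee(-m_1k_1-m_2k_2)\,V^{Nm_1}W^{m_2}\,\Upsilon_j ,
\]
where $\Upsilon_j$ is the $L^2$-normalized indicator of
$q\epsilon\,[j,j+1)\times\{0\}$. For $0<k_2<1$, Fourier inversion on this
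interval evaluates the sum over $m_2$ as
$|q\epsilon|^{1/2}\delta_{(q\epsilon(k_2+j),\,0)}$. The sum over $m_1$ is
then \eqref{eq:zeta}, the expression that \cite{DL} uses for all
$k\in\R^2$.

\end{document}
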